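\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nd}{\noindent}
\newcommand{\TT}[2]{{\bf T}_{#1}\!\cdot\!{\bf T}_{#2}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\LARGE Threshold Resummation of the\\[2pt] Single Spin Asymmetry\\[6pt]
in Inclusive Pion Production}
\end{center}

\vskip18pt

\begin{center}
\parbox{5.0in}{\small {\bf Abstract.}
The threshold logarithms in the single spin asymmetry for
$p^\uparrow p\to\pi X$ are resummed to next-to-leading accuracy, for the
Sivers, Collins and Boer--Mulders terms and for all partonic channels,
assuming twist-three collinear factorization. Each term is the mean value of
a colour operator in a state which evolves with the logarithm. For forward
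quark scattering this evolution is shown to reverse the lowest order signs of
both the Sivers and the Collins terms. The one-loop evolution of the Sivers
moment is also solved at large $x$ and finite $N_c$; relative to twist two its
asymptotic exponent is $(4-4\ln2)N_c/\beta_0$, rather than $2N_c/\beta_0$.}
\end{center}

\vskip12pt

A single spin asymmetry in a hadronic collision depends on the way colour
flows through the elementary interaction. Radiative corrections rearrange this
flow; hence, even when they are blind to spin, they need not cancel between
the polarized and the unpolarized cross-sections.

We study this effect in $p^\uparrow+p\to\pi+X$. In the c.m.\ frame the
polarized proton moves along $+\hat z$, with spin along $\pm\hat y$, and the
pion along $(\sin\theta,0,\cos\theta)$. We set $x_R=2E_\pi/\sqrt s$ and
$v=\sin^2(\theta/2)$, and take moments of the invariant cross-section at fixed
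angle:
\beq
A_N=\frac{\tilde\sigma^\uparrow-\tilde\sigma^\downarrow}
{\tilde\sigma^\uparrow+\tilde\sigma^\downarrow}\,,\qquad
\tilde\sigma(N,v)=\int_0^1dx_R\,x_R^{N-1}\,d\sigma(x_R,v)\,.
\label{def}
\eeq
Large $N$ selects the threshold region $x_R\to1$, where
$p_T^2\simeq s\,v(1-v)$. There is then a hard scale $Q\sim p_T$ and a soft
scale $\mu_s=Q/N$, which we keep well above the hadronic scale $\Lambda$.

Anselmino, Boglione and Murgia \cite{abm}, in the spirit of Sivers \cite{siv},
obtained $A_N$ by folding a $k_\perp$-odd parton distribution with the Born
cross-sections, and described the data with a power law in $x$ at a fixed
average $k_\perp$. It was later understood that such a distribution requires
initial or final state interactions \cite{bhs}, and the process is now treated
by twist-three collinear factorization \cite{qs}. Three groups of results are
our starting point:

i) The hard factors are known at lowest order for the Sivers term
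\cite{kqvy,gk}, for the Collins (fragmentation) term \cite{col,mp} and for the
Boer--Mulders term \cite{bm}. The Sivers term has the sign opposite to the
parton model one \cite{gk,mismatch}, and the fragmentation term dominates the
fits \cite{jam}. We know of no higher order calculation for this process.

ii) One-loop results exist for simpler asymmetries \cite{vy,rstv}, and in
Drell--Yan the leading threshold logarithm was found to be spin independent
\cite{vy}. The work closest to ours is the resummation, with colour matrices,
of transverse momentum logarithms in the Sivers asymmetry of back-to-back jets
\cite{dijet}.

iii) The evolution equation of the Sivers moment is known at one \cite{bmp}
and two \cite{twoloop} loops, but it is not closed. A closed form at large $x$
was proposed in Ref.~\cite{bmp}.

Here we derive the next-to-leading logarithmic (NLL) expression of $A_N$, to
all orders in $\alpha_s\ln N$ and at leading power in $N$. We adopt three
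hypotheses, which we do not prove:

a) Twist-three collinear factorization holds \cite{qs}. We return to this
point at the end.

b) At leading power, soft gluons couple to energetic partons through Wilson
lines, as in the unpolarized resummation \cite{kos,hrsv}.

c) Near the boundary of their support the three-parton correlators are nowhere
larger, as a power of the distance from it, than they are when the gluon
momentum fraction is $x_g\sim1-x$. This gives a meaning to the counting of
powers of $N$.

Near threshold the process $ab\to cd$, with $c$ fragmenting into the pion, has
$\hat s=s$, $\hat t=-vs$, $\hat u=-(1-v)s$, and
\beq
1-x_R=(1-v)(1-x_a)+v(1-x_b)+(1-z)+\hat s_4/s\,,
\label{kin}
\eeq
with $\hat s_4=(p_a+p_b-p_c)^2$. A tilde on a function of $x_a$, $x_b$ or $z$
will accordingly denote its moment of order $(1-v)N$, $vN$ or $N$. Hypothesis
b) leads to the known formula \cite{kos,hrsv}, which we organize as in
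Ref.~\cite{bs}:
\beq
\tilde\sigma\sim\sum_{abcd}\tilde J_d(\mu)\,
\langle M(\mu)|\,{\cal S}(\mu)\,|M(\mu)\rangle\,.
\label{fact}
\eeq
Here $|M\rangle$ is the infrared subtracted $ab\to cd$ amplitude, a vector in
colour and spin space, and $J_d$ is the function describing the recoil jet.
The matrix ${\cal S}$ contains the hadronic matrix elements of the fields of
$a$, $b$, $c$ and of the Wilson lines. A momentum $k$ outside the jet is
weighted by $\exp(-2Np_d\cdot k/s)$. This weight is a translation: in
${\cal S}$ the operators of the amplitude sit at the origin and those of its
conjugate at a point $y\propto Np_d/s$ \cite{km}. We take $y$ real and
continue it to imaginary values at the end. At twist two and tree level
${\cal S}=\tilde G_a\tilde G_b\tilde D_c$, the product of the unpolarized
distribution and fragmentation functions.

Eq.~(\ref{fact}) also contains the leading spin dependence. A twist-three term
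involves either one more collinear gluon or one power of a transverse momentum.
A gluon with $x_g=O(1)$ enters the hard collision and costs a factor
$\Lambda/Q$. A gluon with $x_g=O(1/N)$ has momentum of order $\mu_s$ and is
just one more soft gluon. Its eikonal coupling belongs to ${\cal S}$ and costs
$\Lambda/\mu_s=N\Lambda/Q$, while its other couplings are smaller by $1/N$.
Likewise a transverse momentum costs $\Lambda/Q$ in the hard amplitude and in
the spinors, and $N\Lambda/Q$ only in the weight. Thus all terms of order
$N\Lambda/Q$ come from ${\cal S}$, with the same $M$ and $J_d$ as in the
unpolarized case.

By a), ${\cal S}$ can be expanded in collinear correlators with infrared
finite coefficients. Wilson lines have no scale, so that the loop corrections
to these coefficients depend only on $\alpha_s(\mu)$, $v$, $Nx_g$ and
$\mu/\mu_s$. At $\mu=\mu_s$ they contain no large logarithm. For NLL accuracy
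we therefore need ${\cal S}(\mu_s)$ only at tree level, but with all colour
indices open.

To compute it, let parton $i$ belong to the hadron, of momentum $P$, which
supplies the twist-three correlator. We define the correlators of this hadron
along the light-like direction $p_d$. Then $y$ has no transverse component and
no expansion of the field of $i$ is needed. At twist three the gluon field
strength of the hadron is a plane wave, $f^\mu P^\nu-P^\mu f^\nu$, where $f$ is
transverse and depends on $\zeta=P\cdot x$. We use the potential
$A^\mu=P^\mu\,x_\perp\!\cdot f(\zeta)$. It vanishes on the line through $0$ and
$y$, so that neither parton $d$ nor the gauge link of the correlator
contributes. The Wilson line of each of the two remaining partons $j$, starting
from this line at $\zeta$, equals $1+i\,{\bf T}_j^A\varphi_j^A(\zeta)$, with
\beq
\varphi_j(\zeta)=g_s\int_\zeta^{\eta_j\infty}d\zeta'\,(\zeta'-\zeta)\;
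w_j\cdot f(\zeta')\,,\qquad w_j=\frac{p_j}{p_j\cdot P}\,.
\label{phase}
\eeq
Here $\eta_j=+1$ ($-1$) for an outgoing (incoming) parton, and the colour
charges obey $\sum_j{\bf T}_j=0$, ${\bf T}_j^2=C_j$.

If the hadron is a proton, the amplitude and its conjugate combine into
\beq
\varphi_j(0)-\varphi_j(\zeta_y)=\frac{g_s}2\int_{-\infty}^{\infty}d\zeta'\;
w_j\cdot f(\zeta')\left[\eta_j\zeta_y
+\int_0^{\zeta_y}d\zeta\;{\rm sgn}(\zeta'-\zeta)\right],
\label{flux}
\eeq
where $\zeta_y=P\cdot y$. The last term is odd under
$\zeta'\to\zeta_y-\zeta'$. It drops out, because the relevant correlators are
symmetric in the fractions of the two energetic partons \cite{bmp,rrv}, and
hence even under this reflection. What is left is the soft gluon pole, with the
sign $\eta_j$.

If the hadron is the pion, Eq.~(\ref{phase}) gives in momentum space a factor
$w_j\cdot f/(x_g\pm i0)^2$ on either side of the cut. The fragmentation
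correlator vanishes at $x_g=0$ together with its derivative \cite{mm}, and
$\eta_j$ is irrelevant.

For a quark $i$ the colour average in the hadron replaces $f^A$ by a multiple of
${\bf T}_i^A$. In both cases line $j$ thus contributes
$\epsilon_j\,\TT ij\;w_j\cdot V_i$, where $\epsilon_j=\eta_j$ for a proton,
$\epsilon_j=1$ for the pion, and the transverse vector $V_i$ does not depend on
$j$ or on the colour flow.

We can fix $V_i$ by considering a single outgoing line with
${\bf T}_j=-{\bf T}_i$. The lines from $0$ and $y$ are then the gauge link of a
$k_\perp$ dependent function, as defined in semi-inclusive deep inelastic
scattering (SIDIS), with a transverse plane orthogonal to $P$ and $p_j$. In that
plane $y$ has the component $\zeta_y(w_d-w_j)$, up to a multiple of $P$, and the
term linear in it is the first $k_\perp$ moment \cite{bmpij}. Any momentum $k$
orthogonal to $P$ is represented in that plane by $k-(k\cdot w_j)P$, and shifts
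$\hat s_4$ by twice the product of this vector with $p_d$. By Eq.~(\ref{kin}),
line $j$ therefore inserts in Eq.~(\ref{fact}) the $k$ average of
\beq
-\,\epsilon_j\,\frac{\TT ij}{C_i}\;\frac{2N}{s}\;
p_d\cdot\big[\,k-(k\cdot w_j)P\,\big]\,.
\label{rule}
\eeq
For the Born colour state, the description of soft gluon poles by the charges of
the external lines is known \cite{kqvy,rt}. Eq.~(\ref{rule}) holds for any
colour state, which is what the resummation requires.

The averages which occur are the Sivers, Collins and Boer--Mulders moments,
\begin{align}
\kappa_a(x)&=\int d^2k\;k_x\,G_{a/p^\uparrow}(x,k)
=-M_p\,f_{1T}^{\perp(1)}(x)\,,\nonumber\\
\chi_c(z)&=\int d^2k\;\vec k\cdot(\hat y\times\hat p_c)\,
D_{\pi/c^\uparrow}(z,k)=z\,m_\pi H_1^{\perp(1)}(z)\,,\label{mom}\\
\kappa'_b(x)&=\int d^2k\;k_x\,
\big[G_{b^\uparrow/p}(x,k)-G_{b^\downarrow/p}(x,k)\big]\,,\nonumber
\end{align}
understood as renormalized collinear correlators with the SIDIS sign. The last
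two are chiral odd and pair with the transversity distribution $\Delta_TG_a$.
No other spin structure survives. The helicity of a single parton has no effect,
by parity. Nor has the linear polarization of a single gluon, since reversing
one helicity of a non zero $2\to2$ Born amplitude gives zero, and the evolution
of $M$ does not act on spin.

For a unit vector $k$ along the c.m.\ directions of Eq.~(\ref{mom}), the scalar
product in Eq.~(\ref{rule}) is $p_T$ times
\[
\begin{array}{c|cccccc}
(i,j)&(a,b)&(a,c)&(c,a)&(c,b)&(b,a)&(b,c)\\ \hline
&1&1/v&-1/v&1/(1-v)&1&1/(1-v)
\end{array}
\]
and the sums over $j$ give the three Hermitian colour operators
\begin{gather}
{\cal C}_S=\frac1{C_a}\left[\TT ab-\frac{\TT ac}{v}\right],\qquad
{\cal C}_C=\frac1{C_F}\left[\frac{\TT ac}{v}-\frac{\TT bc}{1-v}\right],
\nonumber\\
{\cal C}_B=\frac1{C_F}\left[\TT ab-\frac{\TT bc}{1-v}\right].
\label{ops}
\end{gather}
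When $a$ is a gluon the colour average allows the tensor $d^{ABC}$ as well. This
gives a second Sivers term, with its own moment $\kappa_g^{(d)}$, in which
$({\bf T}_a^A)_{BC}\to d^{ABC}$ and $C_a\to(N_c^2-4)/N_c$.

It remains to evolve $M$ and $J_d$ to $\mu_s$. The evolution of $J_d$ is a
number. So is that of $M$, apart from the anomalous dimension
$(\alpha_s/\pi)\sum_{i<j}\TT ij\ln[\mu^2/(-s_{ij}-i0)]$, where $s_{ij}$ is
$\hat s$, $\hat t$ or $\hat u$ \cite{kos}. Let $B=\TT ab$ and $F=\TT ac$. Up to
multiples of the identity, colour conservation gives $\TT cd=B$, $\TT bd=F$ and
$\TT ad=\TT bc=-B-F$. Hence $|M(\mu_s)\rangle$ is proportional to
\beq
|M_\xi\rangle=e^{\xi K}|M_0\rangle\,,\qquad
K=-2\,\big[(L+i\pi)B+YF\big]\,,
\label{evol}
\eeq
where $M_0$ is the Born amplitude and, with $\beta_0=(11N_c-2n_f)/3$,
\beq
L=\ln(1-v)\,,\quad Y=\ln\frac{1-v}v\,,\quad
\xi=\int_{\mu_s}^Q\frac{d\mu}\mu\,\frac{\alpha_s}\pi
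=\frac2{\beta_0}\ln\frac{\alpha_s(\mu_s)}{\alpha_s(Q)}\,.
\eeq
In each channel the omitted factors are common to the polarized and the
unpolarized cross-sections.

Writing $\av X_\xi=\langle M_\xi|X|M_\xi\rangle/\langle M_\xi|M_\xi\rangle$, we
arrive at the resummed asymmetry
\begin{align}
A_N=\frac{2Np_T}{s}\sum_{abcd}W_{abcd}\Bigg[
\frac{\tilde\kappa_a}{\tilde G_a}\,\av{{\cal C}_S}_\xi
&+\frac{\Delta_T\tilde G_a\,\tilde\chi_c}{\tilde G_a\,\tilde D_c}\,
\av{\sigma_a^y\sigma_c^y\,{\cal C}_C}_\xi\nonumber\\
&+\frac{\Delta_T\tilde G_a\,\tilde\kappa'_b}{\tilde G_a\,\tilde G_b}\,
\av{\sigma_a^y\sigma_b^y\,{\cal C}_B}_\xi\Bigg]_{\mu=\mu_s}.
\label{final}
\end{align}
Here $\sigma_i^y$ is the transverse spin operator of quark $i$, and $W_{abcd}$
is the known share of the channel in the NLL unpolarized cross-section
\cite{hrsv}. The neglected terms are smaller by $\alpha_s(\mu_s)$, $1/N$ or
powers of $\Lambda/\mu_s$. To first order in $k_\perp$ and at large $N$, the
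formula of Ref.~\cite{abm} is the first term with ${\cal C}_S=1$, Born weights
and no evolution.

At $\xi=0$ Eq.~(\ref{final}) must give the known derivative terms. For
$qq'\to qq'$ one has $\av B_0=-1/N_c$, $\av F_0=1/(2N_c)$ and
$\av{\TT bc}_0=(2-N_c^2)/(2N_c)$. The unpolarized hard factor is
$H^U=(C_F/N_c)(\hat s^2+\hat u^2)/\hat t^2$ and the spin transfer is
$d_{NN}=-2\hat s\hat u/(\hat s^2+\hat u^2)$. Then
\begin{align}
H^U\av{{\cal C}_S}_0&=-\frac{\hat s^2+\hat u^2}{\hat t^2}
\left[\frac1{N_c^2}+\frac1{2N_c^2}\Big(1+\frac{\hat u}{\hat t}\Big)\right],
\nonumber\\
H^Ud_{NN}\av{{\cal C}_C}_0&=\hat s\left[\frac{\hat s}{\hat t^2}
+\frac{\hat s(\hat u-2\hat t)}{N_c^2\,\hat t^3}\right],
\end{align}
which are the hard factors of Refs.~\cite{kqvy,gk} and \cite{mp} respectively.
The values given below for $q\bar q'$ and $qg$ scattering similarly reproduce
Eqs.~(23) and (31) of Ref.~\cite{gk}.

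We now show that the resummation changes the signs of these factors. Take
$N_c=3$ and the channels $qq'\to qq'$, $q\bar q'\to q\bar q'$ and $qg\to qg$, in
which the quark from the polarized proton fragments. Their Born amplitudes are a
colour vector times a spin amplitude, so that
$\av{\sigma_a^y\sigma_c^y{\cal C}_C}_\xi=d_{NN}\av{{\cal C}_C}_\xi$, with
$d_{NN}>0$. Let $\overline X=\xi^{-1}\int_0^\xi d\xi'\av X_{\xi'}$.
{\it For each of these channels and every $0<v\le1/8$ ($\theta\le41^\circ$),}
\beq
\av{{\cal C}_S}_0<0<\av{{\cal C}_C}_0\,,\qquad
\liminf_{\xi\to\infty}\overline{{\cal C}_S}\ge\frac78\,,\qquad
\limsup_{\xi\to\infty}\overline{{\cal C}_C}\le-\frac16\,.
\label{flip}
\eeq
In particular both terms change sign at a finite $\xi$.

To prove this we use orthonormal bases of $t$-channel colour states:
$({\bf 1},{\bf 8})$ for the first two channels and
$({\bf 1},{\bf 8}_A,{\bf 8}_S)$ for $qg$. The operator $F$ equals $-4/3$ on the
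singlet and $1/6$ on the octets. With a suitable choice of phases,
\begin{gather}
B_{qq'}=\frac13\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix},\qquad
B_{q\bar q'}=\frac13\begin{pmatrix}0&\sqrt2\\ \sqrt2&-7/2\end{pmatrix},
\nonumber\\
B_{qg}=-\frac14\begin{pmatrix}0&2\sqrt2&0\\ 2\sqrt2&3&\sqrt5\\
0&\sqrt5&3\end{pmatrix}.
\label{mat}
\end{gather}
In these channels $\TT bc=-C_F-B-F$, and Eq.~(\ref{ops}) becomes
\beq
C_F\,{\cal C}_S=B-F/v\,,\qquad (1-v)\,C_F\,{\cal C}_C=F/v+C_F+B\,.
\label{lin}
\eeq

In the first two channels $M_0=(0,1)$. For $qg$ the two colour orderings are
$(\sqrt2,\pm3,\sqrt5)$, with weights $1/\hat s$ and $1/\hat u$. Thus
$M_0\propto(\sqrt2\,v,-3(2-v),\sqrt5\,v)$ and
\beq
\av B_0=\frac{3v^2-27(1-v)^2}{16v^2+36(1-v)}\,,\qquad
\av F_0=\frac{6(1-v)-v^2/3}{16v^2+36(1-v)}\,.
\eeq
In all three cases $\av F_0>0$ and $-C_F<\av B_0<0$, which gives the first part
of Eq.~(\ref{flip}).

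Next we check that $M_0,KM_0,\dots,K^{n-1}M_0$ span the $n$-dimensional colour
space. For $n=2$ this is clear, as $K_{12}\ne0$. For $qg$, suppose that they do
not. Then $K$ has a left eigenvector $e$ with $e\cdot M_0=0$. Set
$\lambda=L+i\pi$ and write the eigenvalue as $\lambda(\ell+3/2)-Y/3$. The second
and third components of the eigenvalue equation give, up to normalization,
\[
\sqrt2\,e_1=2\ell^2-5/2\,,\qquad e_2=2\ell\,,\qquad e_3=\sqrt5\,.
\]
The condition $e\cdot M_0=0$ reads $4v\ell^2-12(2-v)\ell+5v=0$, whose roots are
real and non zero. The first component is
$\sqrt2\,e_2=(\ell+3/2-3Y/\lambda)\,e_1$. Its imaginary part forces $e_1=0$,
whence $e_2=0$ and $\ell=0$, a contradiction.

The determinant of $(M_\xi,KM_\xi,\dots,K^{n-1}M_\xi)$ is therefore a non zero
constant times $\exp(\xi\,{\rm Tr}K)$. Its modulus is at most a constant times
$\|M_\xi\|^n$. With $B_0={\rm Tr}B/n$ and $F_0={\rm Tr}F/n$ it follows that
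\[
\ln\|M_\xi\|^2\ge-4\xi\,(LB_0+YF_0)-{\rm const}\,.
\]
On the other hand Eq.~(\ref{evol}) gives
$d\ln\|M_\xi\|^2/d\xi=-4(L\av B_\xi+Y\av F_\xi)$. Integrating and comparing,
\beq
\overline F/v\le F_0/v+R\,(\overline B-B_0)+O(1/\xi)\,,\qquad R=-\frac L{vY}\,.
\label{ineq}
\eeq
For $v\le1/8$ we have $0<R\le1/[(1-v)Y]<3/5$. Let $\delta$ be the largest
distance of an eigenvalue of $B$ from $B_0$. Up to $O(1/\xi)$,
Eqs.~(\ref{lin}) and (\ref{ineq}) imply
\beq
C_F\,\overline{{\cal C}_S}\ge-\frac{F_0}v+B_0-\delta\,,\qquad
(1-v)\,C_F\,\overline{{\cal C}_C}\le\frac{F_0}v+C_F+B_0+\frac85\,\delta\,.
\label{bounds}
\eeq
From Eq.~(\ref{mat}),
\[
\begin{array}{c|cccc}
&\mbox{eigenvalues of }B&B_0&\delta&F_0\\ \hline
qq'&1/3,\ -2/3&-1/6&1/2&-7/12\\
q\bar q'&1/6,\ -4/3&-7/12&3/4&-7/12\\
qg&1/2,\ -1/2,\ -3/2&-1/2&1&-1/3
\end{array}
\]
The bounds (\ref{bounds}) are weakest for $qg$ at $v=1/8$, where they equal $7/6$
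and $-7/30$. This proves Eq.~(\ref{flip}).

The mechanism is simple. At small angle both terms are governed by $F/v$, and in
one-gluon exchange $F$ has the small value $1/6$. The Coulomb phase in $K$ feeds
the singlet, on which $F=-4/3$, and the restriction on radiation favours singlet
exchange, as it does in rapidity gap events \cite{os}. A singlet probability of
$1/9$ is enough to cancel $\av F$. The Sivers term is thus driven to the sign
that it has in the parton model with the SIDIS distribution.

The reversal does not require a large $\xi$. For $qq'$ the exponential in
Eq.~(\ref{evol}) is elementary, and the ratio of singlet to octet amplitude is
\beq
r=-\frac{2\sqrt2\,\lambda/3}{\Delta\coth(\Delta\xi)-m}\,,\qquad
m=\frac{3Y}2-\frac\lambda3\,,\qquad \Delta^2=m^2+\frac89\lambda^2\,,
\eeq
so that
\beq
\av B_\xi=\frac{2\sqrt2\,{\rm Re}\,r-1}{3(1+|r|^2)}\,,\qquad
\av F_\xi=\frac{1-8|r|^2}{6(1+|r|^2)}\,.
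\eeq
At $v=0.1$ one has $|r|^2\simeq0.14$ for $\xi=0.09$ and $|r|^2\simeq0.26$ for
$\xi=0.11$, with $|{\rm Re}\,r|<0.06$. Both terms change sign in this interval.
For three flavours it corresponds to $\alpha_s(\mu_s)/\alpha_s(Q)$ between about
1.5 and 1.65.

We turn to the factor $\tilde\kappa_a/\tilde G_a$ of Eq.~(\ref{final}), which is
needed at a scale depending on $N$. For quarks its one-loop evolution can be
solved at large $x$, using only hypothesis c). Let ${\cal T}(\omega_1,\omega_2)$
be the quark-gluon correlator with quark fractions $1-\omega_1$ and $1-\omega_2$,
normalized to ${\cal T}(\omega,\omega)=\kappa(1-\omega)$. It obeys
$d{\cal T}/d\ln\mu=-(\alpha_s/2\pi){\cal HT}$, where \cite{bmp}
\beq
{\cal H}=N_c\,(\hat H_{\bar qg}+\hat H_{gq})-\frac1{N_c}\hat H_{\bar qq}
-3C_F+\dots
\eeq
In terms of the light-cone positions $z_i$ of the fields, and with
$\bar\alpha=1-\alpha$,
\begin{align}
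\hat H_{ik}\,\phi=\int_0^1\frac{d\alpha}\alpha\Big[2\phi(z_i,z_k)
&-\bar\alpha^{2j_i-1}\phi(\bar\alpha z_i+\alpha z_k,z_k)\nonumber\\
&-\bar\alpha^{2j_k-1}\phi(z_i,\bar\alpha z_k+\alpha z_i)\Big]\,,
\end{align}
where $j=1$ for the quarks and $j=3/2$ for the gluon. The dots, which include the
mixing with other correlators, have no soft singularity; by c) they are
suppressed by a power of $1-x$.

Apart from the plane wave of a quark with $x=1$, the correlator in position space
is
\[
t=\int d\omega_1\,d\omega_2\;e^{-N_1\omega_1-N_2\omega_2}\,
{\cal T}(\omega_1,\omega_2)\,,
\]
where $N_1$ and $N_2$ are $iP^+$ times the two quark-gluon distances. We write
$N_1=uN$ and $N_2=\bar uN$, with $\bar u=1-u$; from here on $N$ is the order of
the moment of $\kappa$.

Moving a quark by a fraction $\alpha$ of a distance $N'=N_1$, $N_2$ or $N$
multiplies the plane wave by $e^{-\alpha N'}$. At large $N$ the corresponding
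half of $\hat H_{ik}$ therefore reduces to $\ln N'+\gamma_E$. The four such terms
add up to $4C_F(\ln N+\gamma_E)+N_c\ln(u\bar u)$. The first part, together with
$-3C_F$, is the twist-two kernel and cancels in $\tilde\kappa/\tilde G$. The
remainder of ${\cal H}$ is $N_c\,h$, where, at fixed $N$,
\beq
h\,t(u)=\ln(u\bar u)\,t(u)+\int_0^1\frac{d\alpha}\alpha
\Big[2t(u)-\bar\alpha^2t(\bar\alpha u)-\bar\alpha^2t(1-\bar\alpha\bar u)\Big].
\label{h}
\eeq

Take $t=u^{-p}\,\bar u^{-q}$ with $p,q=3/2\pm i\rho$. The substitution
$\alpha'=\bar\alpha\bar u/(1-\bar\alpha u)$ gives, as $\varepsilon\to0$,
\[
\int_\varepsilon^1\frac{d\alpha}\alpha\,\bar\alpha^2\,
\frac{t(\bar\alpha u)}{t(u)}
\simeq\int_0^{1-\varepsilon/\bar u}d\alpha'\,\frac{\alpha'^{\,q-1}}{1-\alpha'}
\simeq\ln\frac{\bar u}\varepsilon-\psi(q)+\psi(1)\,.
\]
The last term of Eq.~(\ref{h}) follows from $u\leftrightarrow\bar u$,
$p\leftrightarrow q$. All logarithms cancel, and $t$ is an eigenfunction with
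eigenvalue
\beq
E(\rho)=\psi(3/2+i\rho)+\psi(3/2-i\rho)-2\psi(1)\,.
\label{E}
\eeq
This function is known from the spectrum of local twist-three operators of large
spin \cite{dkm}; here we use it to evolve the soft gluon pole.

We take at a scale $\mu_0$ a correlator which is homogeneous of degree $\beta>1$
near the end point, in keeping with the power laws of Ref.~\cite{abm}. Its shape
away from the diagonal is described by an even function $g$:
\beq
{\cal T}=\int_0^{\min(\omega_1,\omega_2)}d\omega\,
\frac{\omega^{\beta-2}}{\Gamma(\beta-1)}\,
\sqrt{(\omega_1-\omega)(\omega_2-\omega)}\;\,
g\Big(\ln\frac{\omega_1-\omega}{\omega_2-\omega}\Big)\,.
\label{input}
\eeq
In other words $\sqrt{\omega_1\omega_2}\,g$ is the derivative of order $\beta-1$
of ${\cal T}$ along the diagonal. We require $g(\vartheta)=O(e^{-|\vartheta|/2})$,
in accordance with c), and
$g(\vartheta)=\int(d\rho/2\pi)\,\hat g(\rho)\,e^{i\rho\vartheta}$ with $\hat g$
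integrable. Then $\tilde\kappa=g(0)N^{-\beta-1}$ and
\[
t=N^{-\beta-2}\int\frac{d\rho}{2\pi}\,\hat g(\rho)\,|\Gamma(3/2+i\rho)|^2\,
u^{-3/2-i\rho}\,\bar u^{-3/2+i\rho}\,.
\]
This is an expansion in the eigenfunctions of $h$. Apart from the twist-two
factor, the evolution just multiplies $\hat g$ by $e^{-\tau E}$, and we obtain
\beq
\left.\frac{\tilde\kappa}{\tilde G}\right|_{\mu}
=\left.\frac{\tilde\kappa}{\tilde G}\right|_{\mu_0}
\int\frac{d\rho}{2\pi}\,\frac{\hat g(\rho)}{g(0)}\,e^{-\tau E(\rho)}\,,\qquad
\tau=\frac{N_c}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}\,.
\label{sol}
\eeq

The function $E$ increases with $|\rho|$, and
$E=4-4\ln2+(14\zeta_3-16)\rho^2+\dots$ near the origin. For $\hat g(0)\ne0$ the
integral in Eq.~(\ref{sol}) thus behaves at large $\tau$ as
\beq
\frac{\hat g(0)}{g(0)}\,\frac1{\sqrt{4\pi(14\zeta_3-16)\,\tau}}
\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{(4-4\ln2)N_c/\beta_0}.
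\label{asy}
\eeq
The large $x$ law of Ref.~\cite{bmp} has $2$ in place of $4-4\ln2\simeq1.23$. It
omits a term proportional to
\[
\int_0^\omega d\omega'\;
\frac{{\cal T}(\omega,\omega')-{\cal T}(\omega',\omega')}{\omega-\omega'}\,,
\]
which, although its range shrinks to zero, is of order $\omega^\beta$ like
$\kappa$ itself. This term vanishes for
${\cal T}\propto[\min(\omega_1,\omega_2)]^\beta$, that is for
$\hat g=1/(\rho^2+1/4)$. In that case Eq.~(\ref{sol}) gives, by residues, the
initial slope $-2[\psi(2)-\psi(1)]=-2$, in agreement with Ref.~\cite{bmp}; the
evolution, however, does not preserve this shape. At moderate $x$, too, the
diagonal approximation has been found to overestimate the evolution
\cite{twoloop}.

Our results have two main limitations. The first is hypothesis a), which has not
been tested by a loop calculation in this process. The final state parts of
${\cal C}_S$ and ${\cal C}_B$ do not commute with the Coulomb phase. We have not
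shown that Coulomb exchanges below $\mu_s$ cancel in them, and we regard a
failure as a real possibility, since such exchanges break $k_\perp$
factorization in hadron pair production \cite{cq}. The matrix ${\cal S}(\mu_s)$
would then acquire further terms in $\alpha_s\ln(\mu_s/\Lambda)$, and for those
two contributions Eq.~(\ref{final}) would describe only the evolution above
$\mu_s$ of the lowest order ${\cal S}$. This objection does not concern the
Collins term, which has no soft gluon pole. Nor does it concern
Eqs.~(\ref{flip}) and (\ref{sol}), as statements about the evolution equations.

The second limitation is kinematical. We need $N\gg1$ and $p_T/N\gg\Lambda$ at
fixed angle, and logarithms of $v$ which do not come with $\ln N$ are not
resummed. The existing forward data do not meet these conditions, and we have
attempted no fit.

Within this domain Eq.~(\ref{final}) extends the description of $A_N$ to all
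orders at NLL accuracy, with no functions beyond the usual twist-two and
twist-three ones. It shows that the radiative corrections cannot be absorbed in a
factor common to the polarized and unpolarized cross-sections, even channel by
channel. Its expansion in $\alpha_s$ gives the leading threshold logarithms that a
future fixed order calculation should find. With a change of the unpolarized
hadron it applies as well to $\pi+p^\uparrow\to\pi+X$ and
$\bar p+p^\uparrow\to\pi+X$.

\end{document}
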